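# The degree of the symmetric algebra of an almost complete intersection, one generator at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Degree Formula of Hong, Simis and Vasconcelos. When one generator is added to a complete intersection, all the new equations of the symmetric algebra have a common factor of degree one in a larger ring. Cancelling this factor gives a recursion for the Hilbert series, and summing the recursion gives the formula. No complexes, duality or Gröbner bases are used.

## 1. Introduction

Let $R=k[x_1,\dots,x_d]$, where $k$ is any field and $d\ge1$. Let $\mathfrak m=(x_1,\dots,x_d)$, and let $\lambda$ denote length. The symmetric algebra of an ideal $I=(f_1,\dots,f_s)$ is

$$
\operatorname{Sym}(I)=R[T_1,\dots,T_s]\Big/\Big(\sum b_iT_i \;:\; b_i\in R,\ \sum b_if_i=0\Big).
$$

If the $f_i$ are forms of the same degree, this algebra is graded by $\deg x_i=\deg T_j=1$.

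Write $H_M(z)=\sum_i(\dim_k M_i)z^i$ for the Hilbert series of a finitely generated graded module $M$. If $H_M=h(z)/(1-z)^e$ with $h$ a polynomial and $h(1)\neq0$, then $\dim M=e$ and $\deg M=h(1)$. This degree is the multiplicity at the homogeneous maximal ideal.

We prove the main formula of *Extremal Rees algebras* [HSV, Theorems 3.17 and 3.20 in the arXiv version].

**Theorem (Degree Formula).** *Let $I=(f_1,\dots,f_{d+1})\subset R$ be generated by forms of degree $n\ge1$, where $f_1,\dots,f_d$ is a regular sequence. Put $J=(f_1,\dots,f_d)$. Then*

$$
\deg \operatorname{Sym}(I)=\sum_{r=0}^{d-1}n^r+\lambda\big(R/(J:I)\big)=\sum_{r=0}^{d}n^r-\lambda(R/I). \tag{1}
$$

*More precisely, with $q=1+z+\dots+z^{n-1}$,*

$$
H_{\operatorname{Sym}(I)}(z)=\frac{1-z+z\sum_{r=0}^{d-1}q^r+z\,H_{R/(J:I)}(z)}{(1-z)^{d+1}}. \tag{2}
$$

The last expression in (1) then gives the degree for every $\mathfrak m$-primary ideal generated by $d+1$ forms of degree $n$. Indeed, after extending $k$ to an infinite field and making a general linear change of the generators, the first $d$ generators form a regular sequence. Neither operation changes $\deg\operatorname{Sym}(I)$ or $\lambda(R/I)$.

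### Previous work

The only proof of (1) that I have found in the literature is the original one, which is reproduced in Vasconcelos's survey [Vas]. It uses:

1. the acyclicity of the approximation complex $\mathcal Z$, from [HeSV];
2. a second acyclic complex, built from Koszul boundaries, and its comparison with $\mathcal Z$;
3. the identification of the first Koszul homology of $I$ with the canonical module of $R/I$;
4. a comparison of Hilbert series with an auxiliary complete intersection in $d+1$ variables;
5. the multiplicity formula of Herzog, Trung and Ulrich [HTU] for that complete intersection.

Sums over the successive colon ideals $(f_1,\dots,f_r):f_{r+1}$ already appear in [HTU] for $d$-sequences, and in the work of Herzog, Restuccia and Tang [HRT] on $s$-sequences. The latter theory offers another route to (1). That route needs a Gröbner degeneration over $R$ and the theorem that proper sequences are $s$-sequences.

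### What is new

The contribution is the proof. It replaces all of these tools by one factorization, and it gives the closed form (2) with no extra work. Its only input is a textbook fact about regular sequences, which is also proved in Section 3. Section 4 recovers the consequences that [HSV] draws from the formula.

The method has precedents. Passing from an ideal to an isomorphic ideal with a degree shift is the idea of elementary biliaison [Ha]. Blowup algebras are treated as divisors on simpler rings in [KPU] and [BM]. Symmetric algebras of almost complete intersections were studied earlier by Valla [Val] and Rossi [Ro]. I claim no priority for the elementary presentation (3) below, only for its use in proving the Degree Formula.

## 2. The proof

We use the following classical fact. Part (b) goes back to Micali [Mi].

**Fact.** *Let $Q$ be generated by a regular sequence $f_1,\dots,f_r$, with $r\geq 0$.*

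*(a) If $\sum b_if_i=0$, then every $b_i$ lies in $Q$.*

*(b) The map $T_i\mapsto f_it$ identifies $\operatorname{Sym}(Q)$ with the Rees algebra $R[Qt]\subset R[t]$.*

**Lemma (adding one generator).** *Let $Q$ be generated by a regular sequence $f_1,\dots,f_r$ of forms of degree $n$. Let $a$ be any form of degree $n$, and put*

$$
K=Q:a,\qquad A=R[Qt][u]\subset R[t,u].
$$

*Then*

$$
\operatorname{Sym}(Q+(a))\cong A/(u-at)KA,\qquad A/KA\cong (R/K)[T_1,\dots,T_r,u], \tag{3}
$$

*and*

$$
H_{\operatorname{Sym}(Q+(a))}=H_{\operatorname{Sym}(Q)}+\frac{z\,H_{R/K}}{(1-z)^{r+1}}. \tag{4}
$$

*Proof.* Present $\operatorname{Sym}(Q+(a))$ as a quotient of $R[T_1,\dots,T_r,u]$, with $u$ corresponding to $a$. The relations are

$$
cu-\sum b_iT_i,\qquad\text{where } ca=\sum b_if_i .
$$

The coefficients $c$ that occur are exactly the elements of $K$.

Divide first by the relations with $c=0$. By (b), the result is $\operatorname{Sym}(Q)[u]=A$. The image in $A$ of an arbitrary relation factors in $R[t,u]$:

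$$
cu-\sum b_if_it=c\,(u-at).
$$

So these images generate the ideal $(u-at)KA$ of $A$. This proves the first isomorphism in (3). The second holds because, by (a), the relations defining $A$ have coefficients in $Q\subset K$.

Grade $R[t,u]$ by $\deg x_i=\deg u=1$ and $\deg t=1-n$. Each $f_it$ has degree $1$, so this induces the given grading on $A$. The element $u-at$ is homogeneous of degree $1$ and is a nonzerodivisor of $R[t,u]$. Multiplication by it is therefore an isomorphism $KA(-1)\to(u-at)KA$. Hence

$$
H_{\operatorname{Sym}(Q+(a))}=H_A-zH_{KA}=(1-z)H_A+zH_{A/KA}.
$$

Since $(1-z)H_A=H_{\operatorname{Sym}(Q)}$ and $H_{A/KA}=H_{R/K}/(1-z)^{r+1}$, this is (4). ∎

**Proof of the Theorem.** Put $I_r=(f_1,\dots,f_r)$. Start from $\operatorname{Sym}(I_0)=R$, whose Hilbert series is $(1-z)/(1-z)^{d+1}$. Apply (4) with $Q=I_r$ and $a=f_{r+1}$, for $r=0,\dots,d$.

- For $r<d$, regularity of the sequence gives $K=I_r$ and $H_{R/K}=(1-z^n)^r/(1-z)^d$. This step adds $zq^r/(1-z)^{d+1}$.
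- For $r=d$, we have $K=J:I$. This step adds $zH_{R/(J:I)}/(1-z)^{d+1}$.

The sum is (2). Since $R/(J:I)$ has finite length, the numerator of (2) is a polynomial. Its value at $z=1$ is the positive number $\sum_{r<d}n^r+\lambda(R/(J:I))$. This gives $\dim\operatorname{Sym}(I)=d+1$ and the first equality in (1). The second equality follows from $R/(J:I)\cong I/J$ and $\lambda(R/J)=q(1)^d=n^d$. ∎

## 3. Proof of the classical fact

For completeness, we prove the Fact in the case used above, where the $f_i$ are forms of degree $n$. We use induction on $r$. The case $r=0$ is trivial.

Assume the Fact for $Q=(f_1,\dots,f_r)$, and let $a$ be a form of degree $n$ with $Q:a=Q$. We prove the Fact for $Q+(a)$. We may use (3), because its proof needs the Fact only for $Q$.

(a) Suppose $ca=\sum b_if_i$. Then $c\in Q$, say $c=\sum c_if_i$. Thus $\sum(b_i-c_ia)f_i=0$. By induction $b_i-c_ia\in Q$, so $b_i\in Q+(a)$.

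(b) The substitution $u\mapsto at$ maps $A$ onto the Rees algebra of $Q+(a)$, with kernel $A\cap(u-at)R[t,u]$. By (3), it suffices to show that

$$
G\in R[t,u],\quad (u-at)G\in A\quad\Longrightarrow\quad G\in QA.
$$

The Fact for $Q$ gives $\bigoplus_i Q^i/Q^{i+1}\cong(R/Q)[T_1,\dots,T_r]$. So $a$ is a nonzerodivisor on each $Q^i/Q^{i+1}$, and hence on each $R/Q^{i+1}$.

Write $G=\sum g_{i,j}t^iu^j$, and set $g_{i,-1}=0$. Taking the coefficient of $t^{i+1}u^j$ in $(u-at)G\in A$ gives

$$
g_{i+1,j-1}-a\,g_{i,j}\in Q^{i+1}\qquad(i,j\ge0).
$$

Induction on $j$ now gives $g_{i,j}\in Q^{i+1}$ for all $i$ and $j$. This says that $G\in QA$. ∎

## 4. The module of nonlinear relations

In [HSV, Corollary 3.21], the Degree Formula is applied to the module of nonlinear relations

$$
N=\ker\big(\operatorname{Sym}(I)\to R[It]\big).
$$

That application also uses the Cohen–Macaulayness of $\operatorname{Sym}(I)$, quoted from [HeSV] and [Ro], and the degree of $R[Jt]$, quoted from [HTU]. The Lemma supplies both. All depths below are taken at the homogeneous maximal ideal.

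**Corollary.** *In the setting of the Theorem, assume $I\ne J$. Then:*

1. *$\operatorname{Sym}(I)$ is Cohen–Macaulay.*
2. *$\deg R[It]=\sum_{r<d}n^r$ and $\deg N=\lambda(I/J)$.*
3. *If $\operatorname{depth}R[It]\ge d$, then $N$ is Cohen–Macaulay and can be generated by $\lambda(I/J)$ elements.*

*Proof.* 1. We show by induction that $\operatorname{depth}\operatorname{Sym}(I_r)\ge d+1$ for $1\le r\le d+1$. This is clear for $\operatorname{Sym}(I_1)=R[T_1]$. For $1\le r\le d$, the Lemma gives exact sequences

$$
0\to KA\to A\to (R/K)[T_1,\dots,T_r,u]\to0,
$$

$$
0\to KA(-1)\to A\to\operatorname{Sym}(I_{r+1})\to0.
$$

By induction, $\operatorname{depth}A\ge d+2$. The ring $R/K$ has depth $d-r$, since it is a complete intersection for $r<d$ and is Artinian for $r=d$. The first sequence therefore gives $\operatorname{depth}KA\ge d+2$. The second then gives $\operatorname{depth}\operatorname{Sym}(I_{r+1})\ge d+1$.

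2. Summing (4) over $r<d$ shows that $R[Jt]=\operatorname{Sym}(J)$ has dimension $d+1$ and degree $\sum_{r<d}n^r$.

For large $s$ we have $\mathfrak m^{ns}\subset J$, so $\mathfrak m^{ns}=J\mathfrak m^{n(s-1)}$ by comparing degrees. Thus $R[\mathfrak m^nt]$ is a finite $R[Jt]$-module, and so is its submodule $R[It]$. The domains $R[Jt]$ and $R[It]$ have the same fraction field, so the module $R[It]/R[Jt]$ has dimension at most $d$. The two rings therefore have the same degree.

Subtracting this degree from (1) leaves $\lambda(I/J)>0$. Hence $\dim N=d+1$ and $\deg N=\lambda(I/J)$.

3. Part 1 and the exact sequence $0\to N\to\operatorname{Sym}(I)\to R[It]\to0$ give $\operatorname{depth}N\ge d+1$. So $N$ is Cohen–Macaulay. Extend $k$ to an infinite field and reduce $N$ modulo a linear system of parameters. This does not change the minimal number of generators, and the quotient has length $\deg N=\lambda(I/J)$. ∎
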